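\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}

\begin{document}

\title[Zero-free half-planes and a cubic divisor problem]
{Zero-free half-planes for elliptic curves\\ and a cubic divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula with error $O(X^{9/4+\eps})$ for divisor sums
over a nonsingular ternary cubic form with no rational zero. We then show that
any reduction of the exponent $9/4$ would give a zero-free half-plane for the
$L$-function of the Jacobian, which may be any elliptic curve over $\Q$.
The half-plane itself remains conditional.
\end{abstract}

\maketitle

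\section{Introduction}

The zero-free region of Korobov and Vinogradov, made explicit by Ford \cite{F},
was superseded in 2026. A zero-free half-plane for $\zeta(s)$ was obtained in
\cite{O}. A formal proof of the Riemann hypothesis was then released by Alp\"oge
(see \cite{Ba}), and proofs for Dedekind zeta functions followed (see
\cite{ERH}). These results do not reach the $L$-function of an elliptic curve
$E/\Q$ without complex multiplication. Write $s=\sigma+it$, and normalize
$L(s,E)$ so that its critical line is $\sigma=\frac12$. Table 1 compares the two
situations.

\begin{table}[h]
\setlength{\extrarowheight}{4pt}
\begin{tabular}{|c|c|c|}\hline
Function & Zero-free region & Reference\\ \hline
$\zeta(s)$ & $1-\sigma\le c(\log|t|)^{-2/3}(\log\log|t|)^{-1/3}$, \ $|t|\ge3$ & \cite{F}\\
$\zeta(s)$ & $\sigma>7/8$ & \cite{O}\\
$\zeta(s)$, $\zeta_K(s)$ & $\sigma>1/2$ & \cite{Ba}, \cite{ERH}\\
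$L(s,E)$ & $1-\sigma\le c_E/\log|t|$, \ $|t|\ge3$ & \cite[Ch.~5]{IK}\\ \hline
\end{tabular}
\smallskip
\caption{}
\end{table}

The next problem is to show that $L(s,E)\ne0$ for $\sigma>1-\delta$ with some
$\delta>0$. We do not solve it, and we obtain no unconditional improvement of
the last line of the table. We show instead that the Riemann hypothesis for
cubic fields brings a lattice point problem exactly to the threshold beyond
which such a half-plane would follow.

Let $C\in\Z[x_1,x_2,x_3]$ be a nonsingular cubic form with no nontrivial
rational zero, and let $E$ be the Jacobian of the curve $C=0$. Every elliptic
curve over $\Q$ occurs in this way. Indeed, by a theorem of Sharif \cite{Sh} it
is the Jacobian of a genus one curve of period $3$ and index $3$, and such a
curve is a plane cubic without rational points.

We remove the bad primes by a congruence condition. Fix a primitive vector
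$x^{(0)}\in\Z^3$ and put $c=C(x^{(0)})$ and $F=C/c$. Let $Q$ be a positive multiple of
$6c^2$ which is divisible by every prime of singular reduction of $C$, and let
\[
\cA=\{x\in\Z^3:\ x\equiv\lambda x^{(0)}\pmod Q\ \text{ for some }\lambda
\text{ with }(\lambda,Q)=1\}.
\]
This set has density $\kappa=\phi(Q)/Q^3$. For $x\in\cA$ the number $F(x)$ is an
integer coprime to $Q$. For $(n,Q)=1$ let $g(n)$ be the proportion of
$x\bmod n$ with $n\mid C(x)$, and put $g(n)=0$ for other $n$. Given a smooth
function $w$ with compact support in $\{x\in\R^3:F(x)>0\}$, define
\[
\tau_z(m)=\sum_{ab=m}\Bigl(\frac ab\Bigr)^{z/2},\qquad
\cD(X,z)=\sum_{x\in\cA}w\Bigl(\frac xX\Bigr)\tau_z(F(x)),
\]
\[
R(z)=\sum_{n=1}^\infty\frac{g(n)}{n^z},\qquad
J(z)=\int_{\R^3}w(x)F(x)^{z/2}\,dx,\qquad
M(X,z)=R(z)J(z)X^{3z/2}.
\]
Thus $\tau_0$ is the divisor function. By Lemma \ref{lem:R} below, $R(z)$ is
holomorphic for $\Re z>-\frac12$ except for a simple pole at $0$. This pole
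cancels in $M(X,z)+M(X,-z)$.

\begin{theorem}\label{thm1}
For $X\ge1$, real $t$ and $\eps>0$,
\[
\cD(X,it)=\kappa X^3\bigl(M(X,it)+M(X,-it)\bigr)
+O\bigl((1+|t|)^8X^{9/4+\eps}\bigr).
\]
\end{theorem}

At $t=0$ the main term has the form $X^3(c_1\log X+c_0)$. Call a number
$\theta>0$ \emph{admissible} if for every $w$ there is a constant $B$ such that
the error term in Theorem \ref{thm1} is $O((1+|t|)^BX^\theta)$. Then every
$\theta>\frac94$ is admissible.

\begin{theorem}\label{thm2}
Suppose that $\theta<\frac94$ is admissible. Then $\theta\ge\frac95$, and
$L(s,E)\ne0$ for
\[
\sigma>\frac{9}{18-4\theta}.
\]
\end{theorem}

The boundary in Theorem \ref{thm2} is less than $1$ precisely when
$\theta<\frac94$. For example, $\theta=2$ would give $\sigma>\frac9{10}$.
Combining the two theorems, we obtain the following alternative.

\begin{theorem}\label{thm3}
At least one of the following statements holds.
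\begin{itemize}
\item[(i)] There is a $\delta>0$ such that $L(s,E)\ne0$ for $\sigma>1-\delta$.
\item[(ii)] For every form $C$ as above with Jacobian $E$, the infimum of the
admissible exponents is exactly $\frac94$.
\end{itemize}
\end{theorem}

The only recent result that we use is the following one
(\cite{ERH}, Theorem 1.1). We need it when $K$ is $\Q$ or a cubic field.
\begin{equation}\label{eq:ERH}
\zeta_K(s)\ne0\qquad(\sigma>\tfrac12).
\end{equation}
We also use the facts that $L(s,E)$ is entire \cite{BCDT} and has no zeros with
$\sigma\ge1$ (\cite{IK}, Ch.~5).

Divisor sums over binary forms were treated by Greaves \cite{Gr} and Daniel
\cite{Da}. The device behind Theorem \ref{thm1} is to sum complete exponential
sums over the modulus by means of the $L$-functions of hyperplane sections. It
comes from the work of Hooley \cite{Ho} and Heath-Brown \cite{HB} on cubic
forms. Here the sections consist of three points, which is why \eqref{eq:ERH}
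is enough. The closest relative of Theorem \ref{thm2} is the observation of
Iwaniec, Luo and Sarnak \cite{ILS} that a sufficiently strong bound for certain
exponential sums over primes implies a zero-free half-plane for modular
$L$-functions. Sono \cite{So} has recently given other criteria in terms of
sums over primes. The hypothesis of Theorem \ref{thm2} involves neither primes
nor the M\"obius function.

Throughout, $e(y)=e^{2\pi iy}$ and $\widetilde W(s)=\int_0^\infty W(y)y^{s-1}dy$.
Implied constants may depend on $C$, $\cA$, $\eps$ and the fixed weight
functions.

\section{The zero detector}

The zeros of $L(s,E)$ appear as poles of $R$. For $p\nmid Q$, the curve $C=0$
has $N_p=p+1-a_p$ points over $\mathbb F_p$, as does $E$. Put
$\lambda_p=a_p/\sqrt p$, so that $|\lambda_p|\le2$ and the Euler factor of
$L(s,E)$ at $p$ is $(1-\lambda_pp^{-s}+p^{-2s})^{-1}$. Let $\zeta_Q$ denote
$\zeta$ with the Euler factors at $p\mid Q$ removed.

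\begin{lemma}\label{lem:R}
The series $R(z)$ converges absolutely for $\Re z>0$, and
\[
R(z)=\zeta_Q(1+z)\,\zeta_Q(3+3z)\,\frac{G(z+\frac32)}{L(z+\frac32,E)}.
\]
Here $G(s)$ is holomorphic for $\sigma>\frac12$, bounded for
$\sigma\ge\frac12+\eps$, and nonzero for $\sigma\ge\frac56$.
\end{lemma}

\begin{proof}
The function $g$ is multiplicative. Fix $p\nmid Q$ and put
$c_p=(p-1)N_p/p^3$. Let $\mu_k$ be the measure of the set of $x\in\Z_p^3$ with
$p^k\mid C(x)$, so that $\mu_k=1$ for $k\le0$. We count the primitive $x$ by
Hensel's lemma and write the others as $px'$. This gives
\[
\mu_k=c_pp^{1-k}+p^{-3}\mu_{k-3}\qquad(k\ge1).
\]
Therefore, with $T=p^{-z}$,
\[
(1-p^{-1}T)(1-p^{-3}T^3)\sum_{k\ge0}\mu_kT^k
=(1-p^{-1}T)\bigl(1+p^{-3}(T+T^2)\bigr)+c_pT.
\]
In terms of $s=z+\frac32$, the right side is
\[
P_p(s)=1-\Bigl(1-\frac1p\Bigr)\lambda_pp^{-s}
+\Bigl(1-\frac1p\Bigr)p^{-2s}-p^{1/2-3s}.
\]
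For $\sigma>\frac12$ we have
\[
\frac{P_p(s)}{1-\lambda_pp^{-s}+p^{-2s}}
=1+O\bigl(p^{-1-\sigma}+p^{1/2-3\sigma}\bigr).
\]
Let $G(s)$ be the product of these ratios over $p\nmid Q$, multiplied by the
Euler factors of $L(s,E)$ at $p\mid Q$. It remains only to check that $G$ does
not vanish for $\sigma\ge\frac56$. In that range, since $p\ge5$,
\[
|P_p(s)-1|\le2p^{-5/6}+p^{-5/3}+p^{-2}<1.\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eq:R bound}
R(z)\ll1+|z|\qquad(\Re z\ge-\tfrac12+\eps,\ |z|\ge\tfrac18).
\end{equation}

\section{Bounds for complete sums}

For nonzero $u\in\Z^3$ and $(n,Q)=1$, put
\[
b_u(n)=\frac1n\sum_{\substack{x\bmod n\\ n\mid C(x)}}e\Bigl(\frac{u\cdot x}{n}\Bigr).
\]
Since $C$ is homogeneous, $b_u$ is multiplicative.

Suppose that $u$ is primitive. The restriction of $C$ to the lattice
$\{x\in\Z^3:u\cdot x=0\}$ is a binary cubic form $f_u$. It is irreducible,
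because $C$ has no rational zero. Hence it defines a cubic field $K_u$, whose
discriminant divides the discriminant $\Delta(u)$ of $f_u$. The latter is a
form of degree $6$ in $u$, so $0<|\Delta(u)|\ll|u|^6$.

If $p\nmid Q$ then $f_u\not\equiv0\pmod p$, since a smooth cubic contains no
line. After a change of basis over $\Z_p$ and multiplication by a unit, we may
therefore suppose that
\begin{equation}\label{eq:depressed}
f_u(y,1)=y^3+ay+b\qquad(a,b\in\Z_p).
\end{equation}
Fix such a choice, and put
\[
m_p=\min(v_p(a),v_p(b)),\qquad h(u)=\prod_{p\nmid Q}p^{m_p}.
\]
Then $h(u)^2\mid\Delta(u)$, and so $h(u)\ll|u|^3$. For general $u=du'$, with
$d\ge1$ and $u'$ primitive, we put
\[
K_u=K_{u'},\qquad \Omega(u)=d^{3/4}h(u')^{1/4}.
\]

\begin{lemma}\label{lem:local}
Let $u=du'$ as above, let $p\nmid Q$ and $p^j\,\|\,d$, and let $m$ be the value
of $m_p$ for $u'$.

{\rm(i)} For all $k\ge0$, $|b_u(p^k)|\le4(j+1)p^{k/2+3j/4+m/4}$.

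{\rm(ii)} If $p\nmid d\Delta(u')$, then $b_u(p^k)=0$ for $k\ge2$, and
$b_u(p)=r_p-1+a_p/p$. Here $r_p$ is the number of prime ideals of $K_u$ of
norm $p$.
\end{lemma}

\begin{proof}
Let $\nu_k(u)$ be the number of points $P$ of the projective curve $C=0$ over
$\Z/p^k\Z$ with $u\cdot P=0$. We group the primitive $x$ by their projective
class, which produces a Ramanujan sum, and write the other $x$ as $px'$. This
gives
\begin{equation}\label{eq:b}
\begin{split}
b_u(p)&=\nu_1(u)-1+a_p/p,\\
b_u(p^2)&=\nu_2(u)-\nu_1(u)+p\,\mathbf 1_{j\ge1},\\
b_u(p^k)&=\nu_k(u)-\nu_{k-1}(u)+p^3b_{u/p^2}(p^{k-3})\,\mathbf 1_{j\ge2}
\qquad(k\ge3).
\end{split}
\end{equation}
Now $\nu_k(u')$ is the number of projective roots of $f_{u'}$ modulo $p^k$. If
$p\nmid d\Delta(u')$, then $\nu_k(u)=r_p$ for all $k\ge1$, and (ii) follows.

Let $\alpha_1,\alpha_2,\alpha_3$ be the roots of the polynomial
\eqref{eq:depressed} belonging to $u'$. Then
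\[
r:=\max_i|\alpha_i|_p=\max\bigl(|a|_p^{1/2},|b|_p^{1/3}\bigr)\ge p^{-m/2}.
\]
Since $\alpha_1+\alpha_2+\alpha_3=0$ and $p\ne3$, every $y\in\Z_p$ satisfies
$\max_i|y-\alpha_i|_p\ge r$. Thus $p^k\mid y^3+ay+b$ implies
$\min_i|y-\alpha_i|_p\le p^{-k/2+m/4}$, and so $\nu_k(u')\le3p^{k/2+m/4}$.

For $k>j$ we have $\nu_k(u)=p^j\nu_{k-j}(u')$. For $1\le k\le j$ we have
$\nu_k(u)=N_pp^{k-1}\le3p^k$. In either case
\[
0\le\nu_k(u)\le3p^{k/2+j/2+m/4}.
\]
Part (i) now follows from \eqref{eq:b} by induction on $j$, because
\[
3+\tfrac12(k-3)+\tfrac34(j-2)=\tfrac12k+\tfrac34j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Z}
The series $Z_u(s)=\sum_{(n,Q)=1}b_u(n)n^{-s}$ converges absolutely for
$\sigma>1$ and extends holomorphically to $\sigma>\frac12$. Moreover,
\[
Z_u(s)\ll\Omega(u)\bigl(|u|(2+|t|)\bigr)^\eps\qquad(\sigma\ge\tfrac12+\eps).
\]
\end{lemma}

\begin{proof}
Put $L_u(s)=\zeta_{K_u}(s)/\zeta(s)$. This is either a product of two
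nonprincipal Dirichlet $L$-functions or the $L$-function of a cubic Hecke
character of a quadratic field. Hence it is entire, of degree $2$ and of
conductor $O(|u|^6)$. By \eqref{eq:ERH} it has no zeros with $\sigma>\frac12$.
Therefore (\cite{IK}, Theorem 5.19)
\[
L_u(s)\ll\bigl(|u|(2+|t|)\bigr)^\eps\qquad(\sigma\ge\tfrac12+\eps).
\]
The coefficient of $p^{-s}$ in $L_u(s)$ is $r_p-1$. By Lemma \ref{lem:local}
(ii), the Euler factor of $Z_u/L_u$ at a prime $p\nmid Qd\Delta(u')$ is
$1+O(p^{-2\sigma}+p^{-1/2-\sigma})$. By Lemma \ref{lem:local} (i), the remaining
factors are holomorphic for $\sigma>\frac12$. By the same bound and the divisor
bound, their product is $O(\Omega(u)|u|^\eps)$ for $\sigma\ge\frac12+\eps$.
\end{proof}

The factor $h(u)$ is large only when the line $u\cdot x=0$ is congruent to an
inflectional tangent to a large modulus. The next lemma shows that this is
rare enough.

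\begin{lemma}\label{lem:Omega}
For $U\ge1$,
\[
\sum_{0<|u|\le U}\Omega(u)\ll U^{3+\eps}.
\]
\end{lemma}

\begin{proof}
Since $\sum_dd^{3/4-3}$ converges, it suffices to bound the sum of $h(u)^{1/4}$
over primitive $u$.

Suppose that $p^m\mid h(u)$ with $m\ge1$. By \eqref{eq:depressed} there are
affine coordinates $(y,y')$ over $\Z_p$ in which the line $u\cdot x=0$ is
$y'=0$, and the curve has an equation $f(y,y')=0$ with
$f(y,0)\equiv y^3\pmod{p^m}$. The reduction of the curve is smooth, so
$\partial f/\partial y'$ is a unit at the origin. On $p\Z_p\times p\Z_p$ the
curve is thus the graph of a series $\psi\in\Z_p[[y]]$ with
\[
\psi(y)\equiv\gamma y^3+\text{higher powers of }y\pmod{p^m},
\qquad\gamma\in\Z_p^\times.
\]
As $p\ge5$, Hensel's lemma gives a zero of $\psi''$ in $p^m\Z_p$. This is a flex
whose tangent is congruent to the line $y'=0$ modulo $p^m$. Therefore, modulo
$p^m$, the vector $u$ is proportional to one of the at most nine inflectional
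tangents defined over $\Q_p$.

Fix a nonzero binary form $H$ over $\Z$ such that $H(\ell_1,\ell_2)=0$ for each
of the nine inflectional tangents $\ell\cdot x=0$ over $\overline\Q$. It follows
that $h(u)\mid H(u_1,u_2)$. It also follows that, for a given value $h$ of
$h(u)$, the class of $u$ in $\mathbb P^2(\Z/h\Z)$ has at most $9^{\omega(h)}$
possible values.

There are $O(U^2)$ vectors with $H(u_1,u_2)=0$, and they contribute
$O(U^{2+3/4})$. Now fix $(u_1,u_2)$ with $H(u_1,u_2)\ne0$, and put
$q=\gcd(u_1,u_2)$. There are $O(U^\eps)$ choices for $h$ and for the class of
$u$. These choices determine $u_3$ modulo $h/\gcd(h,q)$. Since $h\ll U^3$, each
choice contributes
\[
\ll h^{1/4}\Bigl(1+U\min\Bigl(1,\frac qh\Bigr)\Bigr)\ll U^{3/4}+Uq^{1/4}.
\]
Summing over $(u_1,u_2)$ completes the proof.
\end{proof}

\section{Divisors in a dyadic range}

\begin{lemma}\label{lem:dyadic}
Let $\Phi$ be a smooth function supported in a fixed compact subset of
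$\R^3\times(0,\infty)$, and let $\|\Phi\|$ be its $C^8$ norm. For $X\ge1$ and
$D\ge1$,
\[
\sum_{x\in\cA}\ \sum_{n\mid F(x)}\Phi\Bigl(\frac xX,\frac nD\Bigr)
=\kappa X^3\sum_{n}g(n)\int_{\R^3}\Phi\Bigl(x,\frac nD\Bigr)dx
+O\bigl(\|\Phi\|\,D^{3/2+\eps}\bigr).
\]
\end{lemma}

\begin{proof}
For $x\in\cA$, the condition $n\mid F(x)$ means that $(n,Q)=1$ and $n\mid C(x)$.
For each such $n$ we apply Poisson summation in $x$ modulo $nQ$. Both $\cA$ and
the condition $n\mid C(x)$ are invariant under multiplication by units, so the
complete sum factors. The left side becomes
\[
\frac{X^3}{Q^3}\sum_{u\in\Z^3}A(u)\sum_{(n,Q)=1}\frac{b_u(n)}{n^2}\,
\widehat\Phi\Bigl(\frac{uX}{nQ},\frac nD\Bigr),\qquad
A(u)=\sum_{\substack{x\bmod Q\\x\in\cA}}e\Bigl(\frac{u\cdot x}Q\Bigr).
\]
Here $\widehat\Phi$ is the Fourier transform in the first variable, and
$b_0(n)=n^2g(n)$. The term $u=0$ is the main term.

For $u\ne0$, put $U=DQ/X$ and $\Psi_u(y)=y^{-2}\widehat\Phi(u/(Uy),y)$.
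Integrating by parts twice in $y$ and at most six times in $x$, we find that
\[
\widetilde\Psi_u(s)\ll\|\Phi\|\,(1+|u|/U)^{-4}(1+|t|)^{-2}
\qquad(\tfrac12\le\sigma\le2).
\]
The sum over $n$ equals
\[
\frac{D^{-2}}{2\pi i}\int_{(2)}\widetilde\Psi_u(s)Z_u(s)D^s\,ds.
\]
Move the line of integration to $\sigma=\frac12+\eps$. By Lemma \ref{lem:Z}, the
terms with $u\ne0$ contribute
\[
\ll\|\Phi\|\,X^3D^{-3/2+\eps}\sum_{u\ne0}\frac{\Omega(u)|u|^\eps}{(1+|u|/U)^4}.
\]
By Lemma \ref{lem:Omega}, the last sum is $O(U^{3+2\eps})$ if $U\ge1$, and is
$O(U^4)$ if $U<1$. In both cases it is $O((D/X)^3D^{2\eps})$, and the lemma
follows.
\end{proof}

\section{The proof of Theorem 1}

Let $z=it$ and $Y=X^{3/2}$. By continuity we may suppose that $t\ne0$. Fix a
smooth function $V$ on $(0,\infty)$ with $V(y)+V(1/y)=1$ and with $V(y)=0$ for
$y\ge2$. Exchanging each divisor with its complement gives
$\cD(X,z)=S(z)+S(-z)$, where
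\[
S(z)=\sum_{x\in\cA}w\Bigl(\frac xX\Bigr)\sum_{n\mid F(x)}
V_z\Bigl(\frac n{\sqrt{F(x)}}\Bigr),\qquad V_z(y)=V(y)y^{-z}.
\]
Insert a smooth dyadic partition of unity $\sum_D\omega(n/D)=1$, with
$D=1,2,4,\ldots$. Only $D\ll Y$ contribute. For each such $D$ we apply Lemma
\ref{lem:dyadic} with
\[
\Phi(x,y)=w(x)\,\omega(y)\,V_z\Bigl(\frac{Dy}{Y\sqrt{F(x)}}\Bigr),
\qquad\|\Phi\|\ll(1+|t|)^8.
\]
We add the results and apply Mellin inversion to the main term. This gives
\[
S(z)=\frac{\kappa X^3}{2\pi i}\int_{(1)}\widetilde V(v-z)M(X,v)\,dv
+O\bigl((1+|t|)^8X^{9/4+\eps}\bigr).
\]
The function $\widetilde V(v)=-v^{-1}\int_0^\infty V'(y)y^v\,dy$ is odd and
decays rapidly on vertical lines. Its only pole is at $v=0$, with residue $1$.
Move the line of integration to $\Re v=-\frac12+\eps$. By \eqref{eq:R bound},
\[
\frac1{2\pi i}\int_{(1)}\widetilde V(v-z)M(X,v)\,dv
=M(X,z)+\widetilde V(-z)\operatorname*{Res}_{v=0}M(X,v)
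+O\bigl((1+|t|)Y^{-1/2+\eps}\bigr).
\]
The middle term is odd in $z$, so it cancels in $S(z)+S(-z)$. Since
$X^3Y^{-1/2}=X^{9/4}$, Theorem \ref{thm1} follows.

\section{The proof of Theorem 2}

We count the divisors of $F(x)$ in a range well below $\sqrt{F(x)}$ in two ways.
Lemma \ref{lem:dyadic} gives one main term. The asymptotic formula for
$\cD(X,z)$ gives the same main term together with a second one, which comes from
the complementary divisors. The second term must therefore be small.

Fix a smooth function $W$ with compact support in $(0,\infty)$. For $X\ge1$ put
\[
Y=X^{3/2},\qquad D=X^{2\theta/3},\qquad Z=Y^2/D=X^{3-2\theta/3},
\]
and let
\[
N=\sum_{x\in\cA}w\Bigl(\frac xX\Bigr)\sum_{n\mid F(x)}
W\Bigl(\frac{nY}{D\sqrt{F(x)}}\Bigr).
\]
Apply Lemma \ref{lem:dyadic} with $\Phi(x,y)=w(x)W(y/\sqrt{F(x)})$, and then
Mellin inversion. We obtain
\begin{equation}\label{eq:N1}
N=\frac{\kappa X^3}{2\pi i}\int_{(1/4)}\widetilde W(z)
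\Bigl(\frac DY\Bigr)^zM(X,z)\,dz+O(X^{\theta+\eps}).
\end{equation}
On the other hand, $\tau_z(m)=\sum_{n\mid m}(\sqrt m/n)^z$, and so
\[
N=\frac1{2\pi i}\int_{(0)}\widetilde W(z)\Bigl(\frac DY\Bigr)^z\cD(X,z)\,dz.
\]
Now use the admissibility of $\theta$ and the rapid decay of $\widetilde W$.
The function $M(X,z)+M(X,-z)$ is holomorphic for $|\Re z|<\frac12$, so by
\eqref{eq:R bound} we may move the integral of the main term to
$\Re z=\frac14$. Thus
\begin{equation}\label{eq:N2}
N=\frac{\kappa X^3}{2\pi i}\int_{(1/4)}\widetilde W(z)\Bigl(\frac DY\Bigr)^z
\bigl(M(X,z)+M(X,-z)\bigr)\,dz+O(X^\theta).
\end{equation}
For $Z>0$ define
\[
I(Z)=\frac1{2\pi i}\int_{(-1/4)}\widetilde W(-v)R(v)J(v)Z^v\,dv.
\]
Subtracting \eqref{eq:N1} from \eqref{eq:N2} and putting $v=-z$ gives
$I(Z)\ll X^{\theta-3+\eps}$. That is,
\[
I(Z)\ll Z^{-\eta+\eps}\quad(Z\ge1),\qquad\eta=\frac{9-3\theta}{9-2\theta}.
\]
Since $0<\theta<\frac94$, we have $\frac12<\eta<1$. For $Z\le1$, moving the line
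of integration to $\Re v=-\frac18$ shows that $I(Z)\ll Z^{-1/8}$. Hence
\[
\int_0^\infty I(Z)Z^{-v-1}\,dZ
\]
is holomorphic in the strip $-\eta<\Re v<-\frac18$. By Mellin inversion it equals
$\widetilde W(-v)R(v)J(v)$ on the line $\Re v=-\frac14$. By Lemma \ref{lem:R},
$R$ is meromorphic for $\Re v>-1$, so the equality holds throughout the strip.

Given a point $v_0$ of the strip, we can make $\widetilde W(-v_0)J(v_0)\ne0$ by
taking $W$ and $w$ nonnegative with sufficiently small supports. Therefore $R$
is holomorphic in the strip. Put $s=v+\frac32$ and note that
$\frac32-\eta=9/(18-4\theta)$. By Lemma \ref{lem:R},
\begin{equation}\label{eq:final}
\zeta_Q(s-\tfrac12)\,\zeta_Q(3s-\tfrac32)\,\frac{G(s)}{L(s,E)}
\quad\text{is holomorphic for }\ \frac9{18-4\theta}<\sigma<1.
\end{equation}

The factor $\zeta_Q(3s-\frac32)$ has a pole at $s=\frac56$. This pole is not
cancelled, because $\zeta_Q(\frac13)G(\frac56)\ne0$ and $L(s,E)$ is entire.
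Hence $9/(18-4\theta)\ge\frac56$, that is, $\theta\ge\frac95$.

The strip in \eqref{eq:final} thus lies in $\frac56<\sigma<1$. There
$G(s)\ne0$ by Lemma \ref{lem:R}, and $\zeta_Q(3s-\frac32)\ne0$ by the Euler
product. Also $\zeta_Q(s-\frac12)\ne0$, by \eqref{eq:ERH} with $K=\Q$ and the
functional equation. Therefore $L(s,E)$ has no zeros in the strip. It has none
with $\sigma\ge1$, and Theorem \ref{thm2} is proved.

\medskip
{\bf Remark.}
About $X^3/n$ points $x$ satisfy $n\mid F(x)$. If each of these counts were
known with square-root error, then adding the errors over $n\le X^{3/2}$ would
give $X^{9/4}$. Theorem \ref{thm1} reaches this bound by using cancellation in
$n$ for each frequency $u$. The sum over $u$ in Lemma \ref{lem:dyadic} was
estimated by absolute values, and we do not know how to obtain cancellation in
it when $D$ is near $X^{3/2}$.

\begin{thebibliography}{99}

\bibitem{Ba} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann
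hypothesis}, arXiv:2612.09198.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the
modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer.
Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{Da} S. Daniel, \emph{On the divisor-sum problem for binary forms},
J. Reine Angew. Math. \textbf{507} (1999), 107--129.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for
Dedekind zeta functions}, preprint, arXiv:2612.21460.

\bibitem{F} K. Ford, \emph{Zero-free regions for the Riemann zeta function},
Number Theory for the Millennium II, A K Peters, 2002, 25--56.

\bibitem{Gr} G. Greaves, \emph{On the divisor-sum problem for binary cubic
forms}, Acta Arith. \textbf{17} (1970), 1--28.

\bibitem{HB} D. R. Heath-Brown, \emph{The circle method and diagonal cubic
forms}, Philos. Trans. Roy. Soc. London Ser. A \textbf{356} (1998), 673--699.

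\bibitem{Ho} C. Hooley, \emph{On Waring's problem}, Acta Math. \textbf{157}
(1986), 49--97.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer.
Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of
families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem{O} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$}, preprint, 30 September 2026.

\bibitem{Sh} S. Sharif, \emph{Period and index of genus one curves over global
fields}, Math. Ann. \textbf{354} (2012), 1029--1047.

\bibitem{So} K. Sono, \emph{Criteria for the quasi-Riemann hypothesis for
automorphic $L$-functions}, arXiv:2612.41354.

\end{thebibliography}

\end{document}
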